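\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\setenumerate{label=\alph*)}
\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\mathcal O}
\newcommand{\y}{\mathbf y}
\newcommand{\Y}{\mathbf Y}
\newcommand{\F}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\Q}{\mathbf Q}
\newcommand{\M}{\mathbf M}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\w}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\brho}{\bm\rho}
\newcommand{\dF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
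\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Explicit order conditions and the exact order barrier\\ for modified Patankar--Runge--Kutta methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modified Patankar--Runge--Kutta (MPRK) methods are positive and conservative for every step size and solve one linear system per stage. Izgin, Ketcheson and Meister derived order conditions of arbitrary order for them. These conditions involve the unknown stages, and they have been made explicit only up to order four. For the usual componentwise Patankar weights, we replace them by polynomial equations in the parameters of the method. The equations are necessary and sufficient for every order, every number of stages and every sign pattern of the tableau. We then determine the exact cost of accuracy. If the Patankar-weight denominators are smooth functions of the previous stages and the step size that do not depend on the problem, then the least number of linear systems per step for order $p$ is $\lfloor (p+1)^2/4\rfloor$. This is asymptotically half of what modified Patankar deferred correction uses. In particular, order three is impossible with three systems and order four needs exactly six. We give a fourth order scheme with six systems and a non-negative tableau.
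\end{abstract}

\section{Introduction}
The components of a conservative production-destruction system (PDS) stay positive, and their sum is constant. MPRK methods \cite{BDM,KM2,KM3} inherit both properties for all step sizes. They multiply the terms of an explicit Runge--Kutta (RK) method by solution-dependent weights, so that each stage becomes a linear system. Kopecz and Meister \cite{KM2,KM3} found the order conditions up to order three. \"Offner and Torlo \cite{MPDeC} reached arbitrary order by deferred correction (MPDeC).

The general theory is due to Izgin, Ketcheson and Meister \cite{IKM}, see also \cite{Izgin}. They regard an MPRK scheme as an additive RK method with solution-dependent coefficients and obtain one condition for each colored tree. Each condition is an asymptotic relation between the stages that has to hold for all problems. The stages were eliminated only up to order four, and for $p=2,3,4$ only when the underlying RK method has exactly $p$ stages. Moreover, the conditions are sufficient, but their necessity requires a further hypothesis (Example~\ref{ex:nec}).

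The least cost of a given order has also been open. Three linear systems do not give order three if the denominators of the weights are products of powers of the stages \cite{KMex}. The question for other denominators was left open, see the review in \cite{NGSS}. For order four, the scheme in \cite{IKM} solves ten systems and MPDeC solves seven. The authors of \cite{IKM} name four as the ideal number and propose the reduction as future work. For order $p$, MPDeC with Lobatto nodes solves $\lceil p/2\rceil(p-1)+1$ systems.

We address both problems. Our first step is to expand the weights as well as the right-hand side. This leads to trees with two kinds of edges and to order conditions with constant coefficients (Theorem~\ref{thm:main}). Edge-colored trees were used in \cite{TSB} for nonlinearly partitioned RK methods, and our proof of necessity adapts Butcher's idea \cite{B16} of one test problem per tree. The second step is to observe that the conditions for unbranched trees force a chain of subspaces of $\R^s$ to grow quickly. This gives a quadratic lower bound on the number $s$ of systems, which we show to be attained (Theorem~\ref{thm:barrier}):
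\[
\begin{array}{l|cccccccc}
\text{order }p&1&2&3&4&5&6&7&8\\\hline
\text{MPDeC, Lobatto nodes}&1&2&5&7&13&16&25&29\\
\text{minimum }\lfloor (p+1)^2/4\rfloor&1&2&4&6&9&12&16&20
\end{array}
\]
For classical explicit RK methods, the corresponding minimum is not known for general $p$.

Section~\ref{sec:setting} introduces the methods and the trees, and Section~\ref{sec:main} contains the main results. The lower bound is proved in Section~\ref{sec:lower}, and the optimal schemes are constructed in Section~\ref{sec:upper}. Intermediate results are collected in the appendix. Statement numbers in \cite{IKM} refer to its arXiv version.

\section{Order Conditions for MPRK Methods}\label{sec:setting}
Products, quotients, powers, exponentials and logarithms of vectors are taken componentwise, and $\one$ is a vector of ones. For $\Q\in\R^{N\times N}$ we put
\[
\bL^+[\Q]=\Q-\diag(\Q^T\one),\qquad \bL^-[\Q]=\diag(\Q\one)-\Q^T .
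\]
Neither matrix depends on the diagonal of $\Q$, and $\bL^+[\Q]\one=\bL^-[\Q]\one$. A PDS with $N$ species is an equation
\begin{equation}\label{eq:pds}
\y'=\F(\y)=\bL^\pm[\bP(\y)]\one,\qquad\text{that is,}\qquad y_m'=\sum_{\nu=1}^N\bigl(p_{m\nu}(\y)-p_{\nu m}(\y)\bigr).
\end{equation}
The \emph{rates} $\bP=(p_{m\nu})$ are smooth and non-negative on $\R^N_{>0}$. An MPRK scheme with $s$ linear systems sets $\y^{(0)}=\y^n$, solves
\begin{equation}\label{eq:mprk}
\y^{(i)}=\y^n+h\M_i\w^{(i)},\qquad
\w^{(i)}=\frac{\y^{(i)}}{\brho^{(i)}},\qquad
\M_i=\sum_{j<i}\Bigl(a^+_{ij}\bL^+[\bP(\y^{(j)})]-a^-_{ij}\bL^-[\bP(\y^{(j)})]\Bigr)
\end{equation}
for $i=1,\dots,s$, and returns $\y^{n+1}=\y^{(s)}$. Here $a^\pm_{ij}\ge0$. The \emph{Patankar-weight denominators} (PWDs) $\brho^{(i)}>0$ are known before the $i$-th solve. The update is counted as a stage, and so is every auxiliary solve that produces a PWD. We assume $\sum_j(a^+_{ij}+a^-_{ij})>0$ for $i\ge1$, since otherwise the stage equals $\y^n$ and can be removed.

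The matrix $\M_i$ has non-negative off-diagonal entries and zero column sums. Hence $\mathbf I-h\M_i\diag(\brho^{(i)})^{-1}$ is an M-matrix with column sums one, and the scheme is positive and conservative for all $h>0$. With $a_{ij}=a^+_{ij}-a^-_{ij}$ we can also write
\begin{equation}\label{eq:split}
\y^{(i)}=\T_i+h\M_i(\w^{(i)}-\one),\qquad \T_i=\y^n+h\sum_{j<i}a_{ij}\F(\y^{(j)}).
\end{equation}

\begin{rem}\label{rem:split}
The standard treatment of negative coefficients \cite[Remark 12]{IKM} is $a^\pm_{ij}=\max(\pm a_{ij},0)$. We allow $a^+_{ij}$ and $a^-_{ij}$ to be positive simultaneously, as is done for downwind RK methods \cite{HKK}. Such a scheme is a standard one in which $\y^{(j)}$ is listed twice, once with each sign. The copy costs neither a solve nor an evaluation of the rates. Conversely, repeated stages can be merged. So \eqref{eq:mprk} is the standard class with $s$ counting the systems that are actually solved.
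\end{rem}

We use two classes of PWDs.
\begin{itemize}
\item The PWDs are \emph{rate-independent} if $\brho^{(i)}=\mathbf R_i(\y^{(0)},\dots,\y^{(i-1)},h)$, where $\mathbf R_i>0$ is the same function for all rates and is smooth near $(\y,\dots,\y,0)$ for each $\y>0$. It may couple the species in any way.
\item They are \emph{componentwise} if, in addition, $\rho^{(i)}_\nu=R_i(y^{(0)}_\nu,\dots,y^{(i-1)}_\nu)$ for all $N$ and $\nu$, where $R_i$ is positively homogeneous of degree one and $R_i(1,\dots,1)=1$.
\end{itemize}
The schemes constructed in \cite{BDM,KM3,MPDeC,IKM} have componentwise PWDs, namely products of powers of the stages.

Let $\y(t)$ be the solution of \eqref{eq:pds} with $\y(0)=\y^n$. A scheme has \emph{order $p$ for $N$ species} if $\y^{n+1}=\y(h)+\O(h^{p+1})$ for all rates and all $\y^n\in\R^N_{>0}$. It has \emph{order $p$} if this holds for every $N$.

\subsection{Preliminaries}
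A \emph{forest} is a finite, possibly empty multiset of trees. A \emph{tree} is either $[f]$ with a forest $f$, or $[f\,|\,g]^+$ or $[f\,|\,g]^-$ with forests $f$ and $g\neq\varnothing$. The members of $f$ are attached to the root by \emph{ordinary edges} and those of $g$ by \emph{Patankar edges}. Thus a node carries a sign exactly when it has Patankar children. We write $\bullet=[\varnothing]$ and call a tree \emph{plain} if it has no Patankar edge.

The number of nodes is denoted by $|\cdot|$. If $f$ contains the distinct trees $\tau_r$ with multiplicities $m_r$, we put $\sigma(f)=\prod_r m_r!\,\sigma(\tau_r)^{m_r}$, where $\sigma([f])=\sigma(f)$ and $\sigma([f\,|\,g]^\pm)=\sigma(f)\sigma(g)$. Plain trees have the usual density $\gamma([f])=|[f]|\prod_{\tau\in f}\gamma(\tau)$.

For $f=\{\tau_1,\dots,\tau_k\}$ and $g=\{\pi_1,\dots,\pi_l\}$ we define the elementary differentials at a point $\y>0$ recursively by
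\[
\bP_f=\bP^{(k)}(\y)\bigl(\dF(\tau_1),\dots,\dF(\tau_k)\bigr),\qquad \bv_g=\prod_{r=1}^l\frac{\dF(\pi_r)}{\y},
\]
\[
\dF([f])=\bL^\pm[\bP_f]\one,\qquad \dF([f\,|\,g]^\pm)=\bL^\pm[\bP_f]\bv_g .
\]
On plain trees these are the classical elementary differentials of $\F$. Therefore \cite{B16}
\begin{equation}\label{eq:exact}
\y(h)=\y^n+\sum_{\tau\text{ plain},\,|\tau|\le p}\frac{h^{|\tau|}}{\sigma(\tau)\gamma(\tau)}\dF(\tau)+\O(h^{p+1}),
\end{equation}
with $\dF$ evaluated at $\y^n$.

Componentwise PWDs give $w^{(i)}_\nu=\omega_i(\kappa_0,\dots,\kappa_s)$, where $\kappa_j=y^{(j)}_\nu/y^n_\nu-1$ and
\[
\omega_i(\bm\kappa)=\frac{1+\kappa_i}{R_i(1+\kappa_0,\dots,1+\kappa_{i-1})} .
\]
We define vectors $\mathbf d(\tau)=(d_0(\tau),\dots,d_s(\tau))^T$ by $d_0(\tau)=0$ and, for $i\geq1$,
\begin{equation}\label{eq:coeff}
\begin{gathered}
d_i([f])=\sum_{j<i}a_{ij}d_j(f),\qquad d_i([f\,|\,g]^\pm)=\pm W_i(g)\sum_{j<i}a^\pm_{ij}d_j(f),\\
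d_j(f)=\prod_{\tau\in f}d_j(\tau),\qquad W_i(g)=\omega_i^{(l)}(\mathbf 0)\bigl(\mathbf d(\pi_1),\dots,\mathbf d(\pi_l)\bigr).
\end{gathered}
\end{equation}
Empty products equal one, and $W_i(\varnothing)=1$. These numbers are polynomials in the $a^\pm_{ij}$ and in the derivatives of the $R_i$ at $(1,\dots,1)$. They depend neither on $h$ nor on the problem.

\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:main}
Let the PWDs be componentwise and let $p\ge1$. Then the stages satisfy
\begin{equation}\label{eq:series}
\y^{(i)}=\y^n+\sum_{|\tau|\le p}\frac{h^{|\tau|}}{\sigma(\tau)}d_i(\tau)\dF(\tau)+\O(h^{p+1}).
\end{equation}
The scheme has order $p$ if and only if, for all trees with $|\tau|\le p$,
\begin{equation}\label{eq:oc}
d_s(\tau)=\begin{cases}1/\gamma(\tau),&\tau\text{ plain},\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
For small $h$ the stages are smooth in $h$, and they equal $\y^n$ at $h=0$. This is \eqref{eq:series} with $0$ in place of $p$. Suppose that \eqref{eq:series} holds with $k-1$ in place of $p$. We insert it into the Taylor expansions of $\bP$ and $\omega_i$ and collect the terms that differ only by the order of their arguments. By the multinomial theorem,
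\begin{equation}\label{eq:weights}
\bP(\y^{(j)})=\sum_{|f|<k}\frac{h^{|f|}}{\sigma(f)}d_j(f)\bP_f+\O(h^k),\qquad
\w^{(i)}=\sum_{|g|<k}\frac{h^{|g|}}{\sigma(g)}W_i(g)\bv_g+\O(h^k).
\end{equation}
Now substitute \eqref{eq:weights} into \eqref{eq:mprk}. A pair $(f,g)$ with $g\ne\varnothing$ produces the terms of \eqref{eq:series} for $[f\,|\,g]^+$ and $[f\,|\,g]^-$. For $g=\varnothing$ the two contributions combine to the term for $[f]$. Thus \eqref{eq:series} holds with $k$ in place of $p$, and it follows by induction.

Comparison with \eqref{eq:exact} shows that \eqref{eq:oc} is sufficient. Conversely, let the scheme have order $p$, and let $c(\tau)$ be the difference of the two sides of \eqref{eq:oc}. The expansions above do not use the sign of the rates. So Lemma~\ref{lem:sign} gives $\sum_{|\tau|=k}c(\tau)\dF(\tau)/\sigma(\tau)=\mathbf 0$ for each $k\le p$ and every smooth matrix function $\bP$. By Lemma~\ref{lem:indep}, all $c(\tau)$ vanish.
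\end{proof}

\begin{example}
Let all $a^-_{ij}$ be zero, so that trees with a minus sign can be ignored, and let $\brho^{(i)}=\prod_{j<i}(\y^{(j)})^{r_{ij}}$ with $\sum_jr_{ij}=1$. Put $\A=(a_{ij})$, $\mathbf E=\mathbf I-(r_{ij})$, $\mathbf c=\A\one$ and $\mathbf x=\mathbf E\mathbf c$. The conditions for order three prescribe the last entries of ten vectors:
\[
\begin{array}{l|l|c||l|l|c}
\tau&\mathbf d(\tau)&d_s(\tau)&\tau&\mathbf d(\tau)&d_s(\tau)\\\hline
\bullet&\mathbf c&1&{}[[\,|\,\bullet]^+]&\A(\mathbf{cx})&0\\
{}[\bullet]&\A\mathbf c&1/2&{}[\bullet\,|\,\bullet]^+&(\A\mathbf c)\,\mathbf x&0\\
{}[\,|\,\bullet]^+&\mathbf{cx}&0&{}[\,|\,\bullet,\bullet]^+&\mathbf c\,(\mathbf x^2-\mathbf E\mathbf c^2)&0\\
{}[\bullet,\bullet]&\A\mathbf c^2&1/3&{}[\,|\,[\bullet]]^+&\mathbf c\,(\mathbf E\A\mathbf c)&0\\
{}[[\bullet]]&\A^2\mathbf c&1/6&{}[\,|\,[\,|\,\bullet]^+]^+&\mathbf c\,(\mathbf E(\mathbf{cx}))&0
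\end{array}
\]
\end{example}

We next compare with \cite{IKM}. Suppose that all $a^-_{ij}$ vanish, and let $t$ be a plain tree whose nodes $v$ carry colors $\nu(v)\in\{1,\dots,N\}$. In our notation, the condition in \cite[Corollary 6]{IKM} is
\begin{equation}\label{eq:ikm}
u(t):=\sum_{j}\prod_{v\in t}a_{i(v)j(v)}\,w^{(i(v))}_{\nu(v)}=\frac1{\gamma(t)}+\O(h^{p+1-|t|}),\qquad |t|\le p .
\end{equation}
The sum runs over all labelings $j$ of the nodes by stage indices. The index $i(v)$ is the label of the parent of $v$, or $s$ if $v$ is the root.

\begin{corollary}
If all $a^-_{ij}$ vanish, the PWDs are componentwise and the scheme has order $p$, then \eqref{eq:ikm} holds for every PDS.
\end{corollary}
\begin{proof}
Expand each weight in $u(t)$ by \eqref{eq:weights}. This selects a forest $g_v$ for each node $v$. By \eqref{eq:coeff}, the corresponding term is a multiple of $h^{\sum_v|g_v|}d_s(\tau)$, where $\tau$ arises from $t$ by attaching each $g_v$ to $v$ with Patankar edges and sign $+$. If all $g_v$ are empty, the term is $d_s(t)=1/\gamma(t)$. Every other term with $|t|+\sum_v|g_v|\le p$ vanishes by \eqref{eq:oc}.
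\end{proof}

The following two examples show that this corollary needs a hypothesis on the PWDs, and that the signs in Theorem~\ref{thm:main} matter.

\begin{example}\label{ex:nec}
For arbitrary solution-dependent coefficients, \eqref{eq:ikm} is not necessary. The matrix $\bL=\bL^+[\bP(\y^n)]$ is singular, so $\mathbf k=\operatorname{adj}(\bL)\one$ satisfies $\bL\mathbf k=\mathbf 0$. Take Heun's method, $a_{10}=1$ and $a_{20}=a_{21}=\frac12$, with $\brho^{(1)}=\y^n$ and $\brho^{(2)}=\y^{(1)}e^{-h\mathbf k}$. Both stages equal $\y(h)+\O(h^2)$, so $\w^{(2)}=\one+h\mathbf k+\O(h^2)$. The last term in \eqref{eq:split} is then $h^2\bL\mathbf k+\O(h^3)=\O(h^3)$, and the scheme has order two for every PDS. However, \eqref{eq:ikm} for $t=\bullet$ requires $\mathbf k=\mathbf 0$, whereas $\mathbf k=-2(p_{12},p_{21})^T$ for $N=2$.
\end{example}

\begin{example}
In contrast to \cite[Remark 14]{IKM}, negative entries change the order conditions. Consider Kutta's third order method with an auxiliary second order stage $\y^{(3)}$:
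\begin{gather*}
a^+_{10}=\tfrac12,\qquad a^-_{20}=1,\quad a^+_{21}=2,\qquad a^+_{31}=1,\qquad (a^+_{40},a^+_{41},a^+_{42})=(\tfrac16,\tfrac23,\tfrac16),\\
\brho^{(1)}=\y^n,\qquad\brho^{(2)}=(\y^{(1)})^4(\y^n)^{-3},\qquad\brho^{(3)}=(\y^{(1)})^2/\y^n,\qquad\brho^{(4)}=\y^{(3)} .
\end{gather*}
Here $W_1(\{\bullet\})=\frac12$ and $W_2(\{\bullet\})=-1$, which gives $d_4([[\,|\,\bullet]^\pm])=\mp\frac16$. The conditions of \cite[Theorem 19]{IKM} detect only the sum of these two numbers and are satisfied. By Theorem~\ref{thm:main}, the scheme does not have order three.
\end{example}

Our second result determines how many stages are needed to satisfy the order conditions. Its lower bound holds for the larger class of PWDs, and its upper bound for the smaller one. Put
\[
s_p=\sum_{k=1}^p\min(k,p+1-k)=\Bigl\lfloor\frac{(p+1)^2}{4}\Bigr\rfloor .
\]
\begin{theorem}\label{thm:barrier}
Let $p\ge1$.
\begin{enumerate}
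\item If a scheme \eqref{eq:mprk} with rate-independent PWDs has order $p$ for some number $N\ge(p+1)^5$ of species, then $s\ge s_p$.
\item There is a scheme \eqref{eq:mprk} of order $p$ with $s=s_p$ whose PWDs are componentwise products of powers of the stages. For $p\le4$ it can be chosen with all $a^-_{ij}=0$.
\end{enumerate}
\end{theorem}

\begin{rem}
Rate-independence cannot be dropped from a). With the explicit predictor $\brho^{(i)}=\max(\T_i,\y^n/2)$, equation \eqref{eq:split} gives $\w^{(i)}=\one$ for small $h$. The scheme then coincides with the underlying explicit RK method, and four solves give order four.
\end{rem}

\section{The Lower Bound}\label{sec:lower}
We linearize the scheme at a steady state, as is done for the stability analysis in \cite{IKMstab}. The rates are chosen so that only unbranched trees contribute and any coupling of species in the PWDs is invisible.

\begin{proof}[Proof of Theorem~\ref{thm:barrier} a)]
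Suppose that $s<s_p$.

\emph{Step 1: removing $h$ from the PWDs.} Let $\bm\Phi(\theta,h)$ be the output when the step size $\theta$ multiplies $\M_i$ in \eqref{eq:mprk} and $h$ is used in the PWDs. Applying the scheme to the rates $\lambda\bP$ gives $\bm\Phi(\lambda h,h)-\y(\lambda h)=\O(h^{p+1})$ for every $\lambda>0$. So the Taylor polynomial of degree $p$ of $\bm\Phi(\theta,h)-\y(\theta)$ at the origin is zero. Hence the scheme with the PWDs $\mathbf R_i(\cdot,0)$ also has order $p$, and we may assume that the $\mathbf R_i$ do not depend on $h$.

\emph{Step 2: the test problem.} Regard $\w^{(i)}$ as a function of $\y^{(0)},\dots,\y^{(i)}$. At $(\one,\dots,\one)$, let $\w_i>0$ be its value and $\mathbf G_{ij}$ its Jacobian with respect to $\y^{(j)}$. Note that $\mathbf G_{ii}=\diag(\w_i)$. Let $\cW=\Span(\one,\w_1,\dots,\w_s)$.

Choose orthonormal vectors $\bu_0,\dots,\bu_p\in\R^N$ that are orthogonal to all products of two elements of $\cW$ and satisfy
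\begin{equation}\label{eq:orth}
\bu_r^T\mathbf G_{ij}\bu_{r'}=0\qquad\text{for $r\ne r'$ and all $i,j$.}
\end{equation}
They can be chosen one after another. Indeed, the number of linear constraints on each vector is at most
\[
\tfrac12(s+1)(s+2)+p(s^2+3s+1)<(p+1)(s+2)^2\le N .
\]
Lemma~\ref{lem:Q} provides matrices $\Q_r$ with $\bL^\pm[\Q_r]\w=\overline w\,\bu_r$ for $\w\in\cW$, where $\overline w=\one^T\w/N$. For real parameters $\lambda_r,\mu_r$, put
\[
\bP(\y)=\mathbf S+\sum_{r=1}^p\mu_r\,\bu_{r-1}^T(\y-\one)\,\Q_r,\quad
\mathbf S=\sum_{r=1}^p\lambda_r(\bu_r\bu_{r-1}^T+\bu_{r-1}\bu_r^T),\quad
\mathbf J=\sum_{r=1}^p\mu_r\bu_r\bu_{r-1}^T .
\]
The matrix $\mathbf S$ is symmetric and annihilates $\cW$. Consequently $\bL^\pm[\mathbf S]=\pm\mathbf S$ and $\F(\y)=\mathbf J(\y-\one)$. Also, $\y^n=\one$ gives $\y^{(i)}=\one$ for all $i$.

\emph{Step 3: linearization.} Let $\bm\delta_i$ be the derivative of $\y^{(i)}$ with respect to $\y^n$ at $\one$ in a direction $\bm\delta$. With $\hat c_i=\sum_j(a^+_{ij}+a^-_{ij})>0$, differentiation of \eqref{eq:mprk} gives $\bm\delta_0=\bm\delta$ and
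\begin{equation}\label{eq:lin}
\bm\delta_i=\bm\delta+h\,\overline w_i\sum_{j<i}a_{ij}\mathbf J\bm\delta_j+h\,\hat c_i\,\mathbf S\sum_{j\le i}\mathbf G_{ij}\bm\delta_j .
\end{equation}
The identity in Lemma~\ref{lem:sign} holds for every $\y^n$, so it may be differentiated with respect to $\y^n$. This yields
\begin{equation}\label{eq:linorder}
\bm\delta_s=e^{h\mathbf J}\bm\delta+\O(h^{p+1}).
\end{equation}

Take $\bm\delta=\bu_l$. By \eqref{eq:lin}, all $\bm\delta_i$ lie in the span of the $\bu_r$. Put $\bm\xi_r=(\bu_r^T\bm\delta_i)_{i=0}^s$. Define matrices with indices $0,\dots,s$ and with zero row $0$ by
\[
\hat\A=(\overline w_ia_{ij}),\qquad \B_r=(\hat c_i\,\bu_{r-1}^T\mathbf G_{ij}\bu_{r-1}).
\]
Each $\B_r$ is lower triangular, and its diagonal entries with $i\ge1$ are positive. By \eqref{eq:orth}, equation \eqref{eq:lin} becomes
\[
\bm\xi_r=(\bu_r^T\bu_l)\one+h(\mu_r\hat\A+\lambda_r\B_r)\bm\xi_{r-1}+h\lambda_{r+1}\B_{r+2}\bm\xi_{r+1},
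\]
where the terms with $\bm\xi_{-1}$ and $\bm\xi_{p+1}$ are absent. Only neighboring indices are coupled. Hence, for $l<k\le p$,
\[
\bm\xi_k=h^{k-l}(\mu_k\hat\A+\lambda_k\B_k)\cdots(\mu_{l+1}\hat\A+\lambda_{l+1}\B_{l+1})\one+\O(h^{k-l+1}).
\]
On the other hand, $\bu_k^Te^{h\mathbf J}\bu_l=h^{k-l}\mu_k\cdots\mu_{l+1}/(k-l)!$. We compare the two expressions by \eqref{eq:linorder} and let each pair $(\mu_r,\lambda_r)$ be $(1,0)$ or $(0,1)$. This gives the hypothesis of Lemma~\ref{lem:dim}, which yields the contradiction $s\ge s_p$.
\end{proof}

\section{Construction of Optimal Schemes}\label{sec:upper}
We begin with a standard observation, cf.\ \cite{MPDeC,IKM}. By \eqref{eq:split} we have $(\diag(\brho^{(i)})-h\M_i)(\w^{(i)}-\one)=\T_i-\brho^{(i)}$. For componentwise PWDs the matrix on the left tends to $\diag(\y^n)$ as $h\to0$. Thus
\begin{equation}\label{eq:gain}
\brho^{(i)}=\T_i+\O(h^k)\quad\Longrightarrow\quad\w^{(i)}=\one+\O(h^k)\quad\text{and}\quad\y^{(i)}=\T_i+\O(h^{k+1}).
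\end{equation}

\subsection{Schemes of Arbitrary Order}
The scheme consists of $p$ sweeps, and sweep $k$ solves $\min(k,p+1-k)$ systems. Increasing the number of nodes from sweep to sweep is an idea from efficient deferred correction \cite{MT}. Stage groups on Lobatto nodes that first grow and then shrink occur in classical explicit RK methods \cite{CV,HH}. The additional difficulty here is that a node which is no longer updated keeps the error caused by its Patankar weight. We cancel this error with the weights at the remaining nodes.

Let $q=\lceil p/2\rceil$. Let $x_0=0$, $x_1=1$, $x_2,\dots,x_q$ be the Lobatto nodes on $[0,1]$, with the interior nodes in any order. Their quadrature weights $\beta_l$ are positive, and the rule is exact for degree $2q-1$. Let $\psi^k_0,\dots,\psi^k_k$ be the Lagrange polynomials for $x_0,\dots,x_k$, and put $\alpha^k_{il}=\int_0^{x_i}\psi^k_l(t)\,dt$.

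Let $\alpha=(\alpha^q_{il})_{i,l=1}^q$ and $X=\diag(x_1,\dots,x_q)$. For $m\ge1$, define a space of row vectors of length $q$ by
\[
\cL_m=\Span\bigl(\{\mathbf e_1^T\}\cup\{(\beta_ix_i^j)_{i=1}^q: 0\le j\le m-2\}\bigr).
\]
For $m\le q$, the restrictions of these $m$ generators to the first $m$ coordinates are linearly independent, by the Vandermonde determinant. So there is a unique matrix $\Pi_m\in\R^{q\times q}$ whose last $q-m$ rows vanish and which satisfies $\ell\Pi_m=\ell$ for all $\ell\in\cL_m$. Its rows belong to $\cL_m$. Also, $\cL_m$ is the whole space for $m\ge q$. All these matrices and row vectors act on arrays $(\bv_1,\dots,\bv_q)$ of vectors in $\R^N$ through the node index.

We denote the stage of sweep $k$ at the node $x_i$ by $\Y^k_i$, with $\Y^k_0=\y^n$ for all $k\ge0$. The associated quantities from \eqref{eq:mprk} and \eqref{eq:split} are $\T^k_i$, $\brho^k_i$, $\w^k_i$ and $\M^k_i$. We put $\bm\eta^k_i=x_i\log\w^k_i$. Prescribing $\T^k_i$ amounts to prescribing a row of the coefficients $a_{ij}$.

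\emph{Sweeps $k=1,\dots,q$.} For $i=1,\dots,k$, solve for $\Y_i^k$ with
\begin{equation}\label{eq:phase1}
\T^k_i=\y^n+h\sum_{l=0}^{k-1}\alpha^{k-1}_{il}\F(\Y^{k-1}_l),\qquad
\brho^k_i=\prod_{l=0}^{k-1}(\Y^{k-1}_l)^{\psi^{k-1}_l(x_i)} .
\end{equation}

\emph{Sweeps $k=q+1,\dots,p$.} Let $m=p+1-k\le q$, and put $\mathbf U_i=\y^n+h\sum_{l=0}^q\alpha^q_{il}\F(\Y^{k-1}_l)$ for $i=1,\dots,q$. For $i=1,\dots,m$, solve for $\Y_i^k$ with
\begin{equation}\label{eq:phase2}
\T^k=\T^{k-1}+\Pi_m(\mathbf U-\T^{k-1}),\qquad
\bm\eta^*=\bm\eta^{k-1}-\Pi_m\bm\eta^{k-1},\qquad
\brho^k_i=\Y^{k-1}_i\exp(-\bm\eta^*_i/x_i).
\end{equation}
For $i>m$ nothing is solved, and all quantities are taken over from sweep $k-1$. This is consistent with \eqref{eq:phase2}.

The output is $\Y^p_1$, and the number of solves is $s_p$. By induction, every PWD is a product of powers of earlier stages with exponents summing to one.

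\emph{The splitting $a=a^+-a^-$.} In the sweeps $k<q$ we take $a^\pm=\max(\pm a,0)$. Now consider a stage at the node $x_i$ in a sweep $k\ge q$. Let $(a_j)$ be its row of coefficients, and let $t_j$ be the node of the stage $\y^{(j)}$. Only stages from sweeps $q-1,\dots,k-1$ occur in this row. Put $n_j=\max(-a_j,0)$ and
\[
a^-_j=\begin{cases}n_j+\Lambda x_i-\sum_{j'}n_{j'}\psi^{q-1}_l(t_{j'}),&\text{if $\y^{(j)}$ is the stage $\Y^{q-1}_l$, $0\le l\le q-1$},\\ n_j,&\text{otherwise,}\end{cases}
\]
and let $a_j^+=a_j+a_j^-$. We fix one constant $\Lambda$ so large that $a^-_j\ge n_j$ in all these rows. Then $a_j^\pm\ge0$, and
\begin{equation}\label{eq:moments}
\sum_ja_jt_j^d=\frac{x_i^{d+1}}{d+1},\qquad \sum_ja^-_jt_j^d=\Lambda x_i\sum_{l=0}^{q-1}x_l^d,\qquad 0\le d<q .
\end{equation}
The second identity is Lagrange interpolation. The first holds for $\T^q$ and for $\mathbf U$. Hence the rows of $\mathbf U-\T^{k-1}$ have vanishing moments, and \eqref{eq:phase2} preserves the identity.

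\begin{proof}[Proof of Theorem~\ref{thm:barrier} b), first assertion]
We first show that, for $1\le i\le k\le q$,
\begin{equation}\label{eq:acc1}
\T^k_i=\y(x_ih)+\O(h^{k+1}),\qquad \Y^k_i=\y(x_ih)+\O(h^{k+1}),\qquad \w^k_i=\one+\O(h^k).
\end{equation}
Assume $\Y^{k-1}_l=\y(x_lh)+\O(h^k)$ for $0\le l\le k-1$, which is trivial for $k=1$. The quadrature rule in \eqref{eq:phase1} is exact for degree $k-1$, which gives the claim for $\T^k_i$. Interpolation of $\log\y(t)$ gives $\brho^k_i=\y(x_ih)+\O(h^k)$. The other two claims follow from \eqref{eq:gain}.

For the remaining sweeps we compare with the Lobatto IIIA collocation solution, defined by $\z_0=\y^n$ and $\z_i=\y^n+h\sum_{l=0}^q\alpha^q_{il}\F(\z_l)$. It satisfies \cite[Section II.7]{HNW}
\[
\z_i=\y(x_ih)+\O(h^{q+2}),\qquad\z_1=\y(h)+\O(h^{2q+1}).
\]
For $q\le k\le p$, let $\cS_k$ be the vector space of $h$-dependent arrays $\bv$ such that
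\begin{equation}\label{eq:S}
\ell\bv=\O\bigl(h^{\min(k+1,\,p+2-m)}\bigr)\qquad\text{for all $m\ge1$ and $\ell\in\cL_m$.}
\end{equation}
Its properties are collected in Lemma~\ref{lem:S}. We claim that
\begin{equation}\label{eq:claim}
\T^k-\z,\quad h\bm\eta^k,\quad\Y^k-\z\ \in\ \cS_k\qquad\text{for } q\le k\le p .
\end{equation}
For $k=p$ and $\ell=\mathbf e_1^T$, this gives $\Y^p_1=\z_1+\O(h^{p+1})=\y(h)+\O(h^{p+1})$, as required.

For $k=q$, the claim follows from \eqref{eq:acc1}. Let $k>q$ and $m=p+1-k$, and assume \eqref{eq:claim} for the sweeps $q,\dots,k-1$.

\emph{Step 1: the matrices.} Every stage used in the sweeps $q,\dots,k$ satisfies $\y^{(j)}=\y(t_jh)+\O(h^q)$. Write the matrix in \eqref{eq:mprk} as
\[
\sum_ja_j\bL^+[\bP(\y^{(j)})]+\sum_ja^-_j(\bL^+-\bL^-)[\bP(\y^{(j)})].
\]
Taylor expansion of $\bP(\y(t))$ and \eqref{eq:moments} show that
\begin{equation}\label{eq:Mform}
\M^{k'}_i=x_i\sum_{d<q}h^d\bigl(x_i^d\mathbf K_d+\mathbf K_d'\bigr)+\O(h^q),\qquad q\le k'\le k,
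\end{equation}
where the matrices $\mathbf K_d$ and $\mathbf K_d'$ do not depend on $i$, $k'$ or $h$.

\emph{Step 2: the explicit parts.} We have $\F(\Y^{k-1}_i)-\F(\z_i)=\mathbf C_i(\Y^{k-1}_i-\z_i)$ with $\mathbf C_i=\F'(\y(x_ih))+\O(h^{q+1})$. Parts b) and c) of Lemma~\ref{lem:S} give
\[
\mathbf U-\z=h\alpha\bigl(\F(\Y^{k-1})-\F(\z)\bigr)\in\cS_k .
\]
Part d), applied to $\T^{k-1}-\z$ and $\mathbf U-\z$, now gives $\T^k-\z\in\cS_k$ and $\T^k-\T^{k-1}=\O(h^k)$.

\emph{Step 3: the weights.} Part d), applied to $h\bm\eta^{k-1}$ and the zero array, gives $h\bm\eta^*\in\cS_k$ and $\bm\eta^*-\bm\eta^{k-1}=\O(h^{k-1})$. For $i\le m$ put $\w^*_i=\exp(\bm\eta^*_i/x_i)$, so that $\brho^k_i\w^*_i=\Y^{k-1}_i$. Using \eqref{eq:split} for both $\Y^k_i$ and $\Y^{k-1}_i$, we obtain
\begin{multline*}
\bigl(\diag(\brho^k_i)-h\M^k_i\bigr)(\w^k_i-\w^*_i)\\
=(\T^k_i-\T^{k-1}_i)+h\M^k_i(\w^*_i-\w^{k-1}_i)+h(\M^k_i-\M^{k-1}_i)(\w^{k-1}_i-\one).
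\end{multline*}
The first two terms on the right are $\O(h^k)$. The third is $\O(h^{2q+1})$, by \eqref{eq:Mform} and $\w^{k-1}_i-\one=\O(h^q)$. Since $k\le2q$, we conclude that $\bm\eta^k_i=\bm\eta^*_i+\O(h^k)$. For $i>m$ we have $\bm\eta^k_i=\bm\eta^*_i$. Hence $h\bm\eta^k\in\cS_k$.

\emph{Step 4: the stages.} As $\log\w^k_i=\O(h^q)$, equation \eqref{eq:split} gives
\[
\Y^k_i-\z_i=(\T^k_i-\z_i)+x_i^{-1}\M^k_i\,h\bm\eta^k_i+\O(h^{2q+1}).
\]
By \eqref{eq:Mform}, part b) of Lemma~\ref{lem:S} applies to the middle term. Thus $\Y^k-\z\in\cS_k$, and \eqref{eq:claim} is proved.
\end{proof}

\subsection{An Optimal Fourth Order Scheme with Non-negative Coefficients}
For $p=1,2,3$, schemes with non-negative coefficients and $1$, $2$ and $4$ solves are given in \cite{BDM,KM2,KM3}. The following scheme for $p=4$ completes the proof of Theorem~\ref{thm:barrier}. Here $c_i=\sum_ja_{ij}$, and empty entries are zero.
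\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cccccc|l}
i&c_i&a_{i0}&a_{i1}&a_{i2}&a_{i3}&a_{i4}&a_{i5}&\brho^{(i)}\\\hline
1&\frac13&\frac13&&&&&&\y^n\\
2&\frac13&\frac16&\frac16&&&&&\y^{(1)}\\
3&\frac23&&\frac23&&&&&(\y^n)^{-1}(\y^{(1)})^2\\
4&\frac12&\frac18&&\frac38&&&&(\y^n)^{-1/8}(\y^{(2)})^{3/4}(\y^{(3)})^{3/8}\\
5&1&\frac14&&&\frac34&&&\y^n(\y^{(2)})^{-3}(\y^{(3)})^{3}\\
6&1&\frac16&&&&\frac23&\frac16&\y^{(5)}
\end{array}
\]
Assign the levels $k=1,2,2,3,3,4$ to the six rows. A row of level $k$ uses only $\y^n$ and stages of level $k-1$. It is a quadrature rule on $[0,c_i]$ that is exact for degree $k-1$. Its PWD equals $\y(c_ih)+\O(h^k)$: in rows 3 to 5 it is the linear or quadratic interpolant of the logarithms, and in rows 2 and 6 it is a stage of the previous level at the same node. By \eqref{eq:gain} and induction, a stage of level $k$ equals $\y(c_ih)+\O(h^{k+1})$. So the scheme has order four.

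\section{Summary and Outlook}
For MPRK schemes with componentwise PWDs, order $p$ is equivalent to the finite polynomial system \eqref{eq:oc}. For rate-independent PWDs, order $p$ requires $\lfloor(p+1)^2/4\rfloor$ linear systems per step, and this number suffices.

Several questions remain. The lower bound uses the smoothness of the PWDs near constant states and a large number of species, so it does not cover non-smooth PWDs or schemes tailored to a small $N$. For $p\ge5$ our optimal schemes use negative coefficients and the repeated stages of Remark~\ref{rem:split}. We do not know the minimum without repeated stages, or for non-negative tableaux. We have not studied error constants or stability, which may depend strongly on $\Lambda$, and we report no numerical experiments. The GeCo schemes also treated in \cite{IKM} have rate-dependent weights and are not covered by our results.

\appendix
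\section{Results for the Derivation of the Order Conditions}
The first lemma allows test problems with rates of either sign.

\begin{lemma}\label{lem:sign}
Let a scheme with rate-independent PWDs have order $p$ for $N$ species. Let $\bP$ be any smooth matrix function on $\R^N_{>0}$, and put $\mathbf e(\y^n,h)=\y^{n+1}-\y(h)$. Then $\mathbf e$ is defined and smooth near $(\y^n,0)$, and $\partial_h^k\mathbf e(\y^n,0)=\mathbf 0$ for all $k\le p$ and all $\y^n>0$.
\end{lemma}
\begin{proof}
The matrices of the linear systems equal $\mathbf I$ at $h=0$, which gives existence and smoothness. Fix $\y^n$. Repeated differentiation of \eqref{eq:pds} and \eqref{eq:mprk} shows that $\partial_h^k\mathbf e(\y^n,0)$ is a polynomial in the value and the derivatives of $\bP$ at $\y^n$. If we replace $\bP$ by $\bP+t\one\one^T$, it becomes a polynomial in $t$. For large $t$ these rates are positive near $\y^n$, and multiplication by a cutoff function turns them into the rates of a PDS. So the polynomial vanishes for all large $t$, and therefore also at $t=0$.
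\end{proof}

\begin{lemma}\label{lem:Q}
Let $\cW\subset\R^N$ be a subspace containing $\one$, and let $\bu$ be orthogonal to all products of two elements of $\cW$. Then there is a matrix $\Q$ with $\bL^\pm[\Q]\w=\overline w\,\bu$ for all $\w\in\cW$, where $\overline w=\one^T\w/N$.
\end{lemma}
\begin{proof}
Let $\mathbf H$ be the orthogonal projection onto $\cW$, and put $\Q=(\bu\one^T-\one\bu^T)/N+\mathbf H\diag(\bu)$. For $\w\in\cW$, the product $\bu\w$ is orthogonal to $\cW$, and $\bu^T\w=0$. Hence $\Q\w=\overline w\,\bu$ and $\Q^T\w=\bu\w-\overline w\,\bu$. In particular, $\Q\one=\bu$ and $\Q^T\one=\mathbf 0$. Both identities follow.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $k\ge1$ and $N=2^k$. If $\sum_{|\tau|=k}c(\tau)\dF(\tau)=\mathbf 0$ at $\y=\one$ for all polynomial matrix functions $\bP$, then all $c(\tau)$ vanish.
\end{lemma}
\begin{proof}
Fix a tree $\tau$ with node set $V$, where $|V|=k$. Index the species by $\{-1,1\}^V$. Let $\bm\chi_v\in\R^N$ be the coordinate function of $v$, and put $\bm\chi_I=\prod_{v\in I}\bm\chi_v$ for $I\subset V$. These vectors are orthogonal and have squared norm $N$. Let $O(v)$ and $I(v)$ be the sets of ordinary and Patankar children of $v$. Define $\Q_v$ as follows.
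\begin{itemize}
\item If $v$ has sign $+$, put $\Q_v=\bm\chi_v\bm\chi_{I(v)}^T/N$.
\item If $v$ has sign $-$, put $\Q_v=-\bm\chi_{I(v)}\bm\chi_v^T/N$.
\item If $I(v)=\varnothing$, take $\Q_v$ from Lemma~\ref{lem:Q} with $\bu=\bm\chi_v$ and $\cW=\Span\{\bm\chi_I:v\notin I\}$.
\end{itemize}
In the first two cases $\Q_v\one=\Q_v^T\one=\mathbf 0$. In all three cases we find, for $v\notin I$ and $\epsilon\in\{+,-\}$,
\begin{equation}\label{eq:select}
\bL^\epsilon[\Q_v]\bm\chi_I=\begin{cases}\bm\chi_v,&\text{if $I=I(v)$, and $I=\varnothing$ or $\epsilon$ is the sign of $v$,}\\ \mathbf 0,&\text{otherwise.}\end{cases}
\end{equation}
Now put
\[
\bP(\y)=\sum_{v\in V}\lambda_v\,\phi_v(\y)\,\Q_v,\qquad \phi_v(\y)=\prod_{v'\in O(v)}\frac{\bm\chi_{v'}^T(\y-\one)}{N}.
\]
For distinct nodes $v_1,\dots,v_l$, the derivative $\phi_v^{(l)}(\one)(\bm\chi_{v_1},\dots,\bm\chi_{v_l})$ equals one if $\{v_1,\dots,v_l\}=O(v)$, and zero otherwise.

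Let $|\tau'|=k$. In $\dF(\tau')$ the rates enter linearly, once at each node. So the coefficient of $\prod_v\lambda_v$ is a sum over the bijections from the nodes of $\tau'$ to $V$. Fix a bijection and evaluate its term from the leaves to the root. By \eqref{eq:select} and the property of $\phi_v$, a node mapped to $v$ has the value $\bm\chi_v$ or $\mathbf 0$. It has the value $\bm\chi_v$ exactly when all its children have non-zero values, its two sets of children are mapped onto $O(v)$ and $I(v)$, and the signs agree. Thus only isomorphisms from $\tau'$ to $\tau$ contribute, and each contributes $\bm\chi_{\mathrm{root}}$. The coefficient of $\prod_v\lambda_v$ in the given relation is therefore a positive multiple of $c(\tau)\bm\chi_{\mathrm{root}}$, and $c(\tau)=0$.
\end{proof}

\section{Results for the Order Barrier}
\begin{lemma}\label{lem:dim}
Let $\hat\A,\B_1,\dots,\B_p$ be matrices with indices $0,\dots,s$ and with zero row $0$. Let each $\B_r$ be lower triangular with non-zero diagonal entries in the rows $1,\dots,s$. Suppose that, for all $0\le l<k\le p$ and all choices $\mathbf Z_r\in\{\hat\A,\B_r\}$,
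\begin{equation}\label{eq:words}
\mathbf e_s^T\mathbf Z_k\cdots\mathbf Z_{l+1}\one=\begin{cases}1/(k-l)!,&\text{if $\hat\A$ is chosen every time,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
Then $s\ge s_p$.
\end{lemma}
\begin{proof}
Let $V_0=\{\mathbf 0\}$. For $k\geq1$, let $V_k$ be spanned by all vectors $\mathbf Z_k\cdots\mathbf Z_{l+1}\one$ with $0\le l<k$. These spaces lie in the $s$-dimensional space $\{\bv:v_0=0\}$, on which every $\B_k$ is injective. Consider the linear map
\[
\Psi_k\colon V_k\to\R^{p-k+1},\qquad \bv\mapsto(\mathbf e_s^T\hat\A^j\bv)_{j=0}^{p-k}.
\]
By \eqref{eq:words}, its kernel contains $\B_kV_{k-1}$, which has the same dimension as $V_{k-1}$.

The vectors $\hat\A^l\one$ with $1\le l\le k$ lie in $V_k$, and their images have the entries $1/(j+l)!$. Let $n=\min(k,p+1-k)$, and consider the square submatrix with $0\le j<n$ and $1\le l\le n$. After row $j$ is multiplied by $(j+n)!$, column $l$ consists of the values of a monic polynomial in $j$ of degree $n-l$. Column operations turn this matrix into a Vandermonde matrix, so it is nonsingular. Hence $\Psi_k$ has rank at least $n$, and
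\[
\dim V_k\ge\dim V_{k-1}+\min(k,p+1-k).
\]
Summation over $k$ gives $s\ge\dim V_p\ge s_p$.
\end{proof}

The last lemma uses the notation of Section~\ref{sec:upper}.

\begin{lemma}\label{lem:S}
Let $q\le k\le p$. The spaces defined by \eqref{eq:S} have the following properties.
\begin{enumerate}
\item Every array of size $\O(h^{k+1})$ belongs to $\cS_k$, and every element of $\cS_k$ is $\O(h^{q+1})$.
\item Let $\mathbf C_i=\sum_{d<q}h^d\mathbf D_d(x_i)+\O(h^q)$, where $\mathbf D_d$ is a matrix polynomial of degree at most $d$. If $\bv\in\cS_k$, then $(\mathbf C_i\bv_i)_{i=1}^q\in\cS_k$.
\item If $k>q$ and $\bv\in\cS_{k-1}$, then $h\alpha\bv\in\cS_k$.
\item Let $k>q$, $m=p+1-k$, $\bv\in\cS_{k-1}$ and $\bu\in\cS_k$. Then $\Pi_m(\bu-\bv)=\O(h^k)$ and $\bv+\Pi_m(\bu-\bv)\in\cS_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The first claim is immediate. For the second, take $m=q$ in \eqref{eq:S} and use $p+2-q\ge q+1$.

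\item Since $x_1=1$, we have $\cL_mX\subset\cL_{m+1}$. So for $\ell\in\cL_m$ and $j\le d$,
\[
h^d\ell X^j\bv=\O\bigl(h^{d+\min(k+1,\,p+2-m-d)}\bigr),
\]
which is the required bound. The remainder contributes $\O(h^{2q+1})$, and $2q+1\ge k+1$.

\item It suffices to show that $\cL_m\alpha\subset\cL_{m+1}$. This is trivial for $m\ge q-1$. Otherwise, note first that $\mathbf e_1^T\alpha=(\beta_l)_l\in\cL_2$. For $0\le j\le m-2$, exactness of the Lobatto rule and a change of the order of integration give
\[
\sum_{i=1}^q\beta_ix_i^j\alpha^q_{il}=\int_0^1t^j\!\int_0^t\psi^q_l(\theta)\,d\theta\,dt=\int_0^1\psi^q_l(\theta)\frac{1-\theta^{j+1}}{j+1}\,d\theta=\beta_l\frac{1-x_l^{j+1}}{j+1}.
\]
As a function of $l$, this is an element of $\cL_{m+1}$.

\item The rows of $\Pi_m$ lie in $\cL_m$, the array $\bu-\bv$ lies in $\cS_{k-1}$, and $p+2-m=k+1$. This gives the first claim. Put $\bv'=\bv+\Pi_m(\bu-\bv)$ and let $\ell\in\cL_{m'}$. If $m'\le m$, then $\ell\bv'=\ell\bu=\O(h^{k+1})$. If $m'>m$, then $p+2-m'\le k$, so $\ell\bv'=\ell\bv+\O(h^k)=\O(h^{p+2-m'})$.\qedhere
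\end{enumerate}
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDM} H.~Burchard, E.~Deleersnijder, A.~Meister, A high-order conservative Patankar-type discretisation for stiff systems of production--destruction equations, \emph{Appl. Numer. Math.} 47 (2003), 1--30.
\bibitem{B16} J.~C.~Butcher, \emph{Numerical Methods for Ordinary Differential Equations}, 3rd ed., Wiley, 2016.
\bibitem{CV} G.~J.~Cooper, J.~H.~Verner, Some explicit Runge--Kutta methods of high order, \emph{SIAM J. Numer. Anal.} 9 (1972), 389--405.
\bibitem{HNW} E.~Hairer, S.~P.~N{\o}rsett, G.~Wanner, \emph{Solving Ordinary Differential Equations I}, 2nd ed., Springer, 1993.
\bibitem{HH} J.~He, J.~Huang, Low stage and high order explicit Runge--Kutta methods via $Q$- and $D$-conditions: several construction details, arXiv:2605.16995, 2026.
\bibitem{HKK} I.~Higueras, D.~I.~Ketcheson, T.~A.~Kocsis, Optimal monotonicity-preserving perturbations of a given Runge--Kutta method, \emph{J. Sci. Comput.} 76 (2018), 1337--1369.
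\bibitem{Izgin} T.~Izgin, \emph{A Unifying Theory for Runge--Kutta-like Time Integrators: Convergence and Stability}, PhD thesis, University of Kassel, 2024, arXiv:2402.13788.
\bibitem{IKM} T.~Izgin, D.~I.~Ketcheson, A.~Meister, Order conditions for Runge--Kutta-like methods with solution-dependent coefficients, \emph{Commun. Appl. Math. Comput. Sci.} 20 (2025), 29--66, arXiv:2305.14297.
\bibitem{IKMstab} T.~Izgin, S.~Kopecz, A.~Meister, On Lyapunov stability of positive and conservative time integrators and application to second order modified Patankar--Runge--Kutta schemes, \emph{ESAIM: M2AN} 56 (2022), 1053--1080.
\bibitem{KM2} S.~Kopecz, A.~Meister, On order conditions for modified Patankar--Runge--Kutta schemes, \emph{Appl. Numer. Math.} 123 (2018), 159--179.
\bibitem{KM3} S.~Kopecz, A.~Meister, Unconditionally positive and conservative third order modified Patankar--Runge--Kutta discretizations of production--destruction systems, \emph{BIT} 58 (2018), 691--728.
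\bibitem{KMex} S.~Kopecz, A.~Meister, On the existence of three-stage third-order modified Patankar--Runge--Kutta schemes, \emph{Numer. Algorithms} 81 (2019), 1473--1484.
\bibitem{MT} L.~Micalizzi, D.~Torlo, A new efficient explicit deferred correction framework: analysis and applications to hyperbolic PDEs and adaptivity, \emph{Commun. Appl. Math. Comput.} 6 (2024).
\bibitem{NGSS} K.~Nurkhametova, R.~J.~Gomillion, A.~N.~Subrahmanya, A.~Sandu, A Patankar predictor-corrector approach for positivity-preserving time integration, arXiv:2602.15271, 2026.
\bibitem{MPDeC} P.~\"Offner, D.~Torlo, Arbitrary high-order, conservative and positivity preserving Patankar-type deferred correction schemes, \emph{Appl. Numer. Math.} 153 (2020), 15--34.
\bibitem{TSB} B.~K.~Tran, B.~S.~Southworth, T.~Buvoli, Order conditions for nonlinearly partitioned Runge--Kutta methods, \emph{Electron. Trans. Numer. Anal.} 63 (2025), 171--198.
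\end{thebibliography}
\end{document}
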